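\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amstext,amssymb}

\begin{document}

\title{Plott functions and convex sets of words:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Danilov and Koshevoy showed that the lattice of path independent
choice functions (Plott functions) on a finite set is isomorphic to
the lattice of non-empty convex sets of simple words. We prove this
directly from the definitions. The proof rests on one rule: a word is
continued by a letter chosen from among the letters not yet used.
Convex geometries are not needed. The results on melanges and direct
images that supported the original proof become corollaries.
\end{abstract}

\section{Introduction}

This note concerns the structure of the {\em path independent} choice
functions of Plott \cite{Plott}, or {\em Plott functions}. By the
Aizerman-Malishevski theorem \cite{AM,Moulin}, such a function (if it
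chooses something from every non-empty set) collects the best elements
of several linear orders. Danilov and Koshevoy \cite{DK} determined
which families of orders appear when {\em all} suitable orders are
taken. Writing orders on subsets as simple words, they attached to a
Plott function a set of words, its basement. Their main result
\cite[Theorems 1 and 4]{DK} says that the basements are the sets which
are convex with respect to a certain mixing of words, and that this
correspondence is an isomorphism of lattices.

The only proof of this result known to us is the original one. It
passes to convex geometries by a theorem of Koshevoy \cite{Kosh},
studies their maximal chains, and lifts such chains along mappings of
the base set. The join of $n$ words is then presented as a direct
image of a disjoint union of $n$ chains, whose linear extensions are
the shuffles of the words. Finally, shuffles of $n$ words are reduced
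to shuffles of two.

We show that all these steps can be omitted. To decide whether a word
$u$ may be continued by a letter $x$, it is enough to look at the
choice from a single set, the set of letters missing from $u$. If $x$
is chosen there, then $x$ is the first new letter of some word $v$ of
the family. Hence $ux$ is obtained by writing $v$ after $u$, erasing
repetitions and taking a prefix. So only two words are ever mixed, and
only by concatenation. No outside result is used in the proof.

Several ingredients are borrowed. Lemma 1 below is well known. Theorem
1 is the Aizerman-Malishevski theorem in the form of \cite{DK}; our
argument for it is the greedy one of Danilov \cite[Propositions 2 and
3]{Dan}, with the choice of a longest word in place of a step-by-step
construction. Condition 2) of Theorem 2 is a variant of the exchange
axiom for antimatroid languages \cite{BZ}, and a similar use of the
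first new letter occurs in \cite[Proposition 24]{Ber}. Concatenation
followed by erasing repetitions is the product in the free left
regular band \cite{Brown}; see \cite{Bj} for its relatives on
greedoids. Our contribution is the observation that this product links
convex sets with Plott functions directly, and the resulting proof of
Theorem 2.

Section 2 fixes the notation. In Section 3 we recover a Plott function
from its basement, and in Section 4 we finish the proof of the main
theorem. Section 5, which is not needed for that proof, derives the
results of \cite{DK} on melanges and direct images.

\section{Plott functions and words}

Throughout, $X$ is a finite set and $\subset$ allows equality. A {\em
choice function} assigns to each $A\subset X$ a subset $f(A)\subset
A$, possibly empty. We write $f\le g$ when $f(A)\subset g(A)$ for all
$A$. The {\em Plott functions} are the choice functions with
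$$
f(A\cup B)=f(f(A)\cup B)\qquad\text{for all } A,B\subset X. \eqno(P)
$$
They form a poset ${\bf PF}(X)$.

We call a word over $X$ {\em simple} when its letters are distinct,
and write ${\bf SW}(X)$ for the set of such words, the empty word
included. For any word $w$, let $X\setminus w$ be the set of letters
missing from $w$. The {\em simplification} $[w]$ is obtained by
keeping only the first occurrence of each letter.

Every word $w$ gives a choice function $l_w$. The set $l_w(A)$
consists of the first letter of $w$ lying in $A$, and is empty if
there is no such letter. Clearly $l_{[w]}=l_w$, and $l_u\le l_w$ if
$u$ is a prefix of $w$. For $C\subset{\bf SW}(X)$ put
$$
f_C(A)=\bigcup_{w\in C}l_w(A).
$$

{\bf Lemma 1.} {\em $f_C$ is a Plott function.}\medskip

{\bf Proof}. Let $D=f_C(A)\cup B$, so that $D\subset A\cup B$. The
first letter of a word $w\in C$ lying in $A\cup B$, if there is one,
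either belongs to $B$ or is the first letter of $w$ lying in $A$. In
both cases it belongs to $D$. Thus $l_w(A\cup B)=l_w(D)$, and the
union over $w\in C$ gives (P). $\blacksquare$

\section{The basement}

{\bf Definition.} For a choice function $f$, its {\em basement} is
$$
Bas(f)=\{w\in{\bf SW}(X):\ l_w\le f\}.
$$

A basement contains the empty word and all prefixes of its words. The
relations $C\subset Bas(f_C)$ and $f_{Bas(f)}\le f$ hold by
definition. We have to show that they are equalities when $C$ is a
non-empty convex set and $f$ is a Plott function. We start with the
second one.\medskip

{\bf Lemma 2.} {\em Let $f$ be a Plott function. If $u\in Bas(f)$ and
$x\in f(X\setminus u)$, then $ux\in Bas(f)$.}\medskip

{\bf Proof}. Put $R=X\setminus u$. The set $l_{ux}(A)$ differs from
$l_u(A)$ only when $x\in A\subset R$, and then it is $\{x\}$. For such
$A$, (P) gives
$$
x\in f(R)=f(f(A)\cup(R\setminus A))\subset f(A)\cup(R\setminus A),
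$$
whence $x\in f(A)$. $\blacksquare$\medskip

{\bf Theorem 1.} {\em If $f$ is a Plott function, then
$f=f_{Bas(f)}$.}\medskip

{\bf Proof}. Given $A$, take a longest word $u\in Bas(f)$ with no
letter in $A$, and put $R=X\setminus u\supset A$. By Lemma 2 and the
maximality of $u$ we have $f(R)\subset A$. Therefore
$$
f(A)=f(f(R)\cup A)=f(R\cup A)=f(R).
$$
So for each $x\in f(A)$ Lemma 2 gives $ux\in Bas(f)$, and
$l_{ux}(A)=\{x\}$. $\blacksquare$\medskip

{\bf Example 1.} Let $X=\{a,b,c\}$ and $f=f_{\{abc,\,cba\}}$. Then
$f(X)=\{a,c\}$, and $f(A)=A$ for all other $A$. By Lemma 2, the
basement consists of all simple words that do not start with $b$.

\section{Convex sets of words}

A {\em shuffle} of several words is a word obtained by interleaving
them, each word keeping the order of its letters. The simplification
of a shuffle is a {\em melange}. For instance, $[uv]$ is a melange of
$u$ and $v$. Following \cite{DK}, we denote by $co(u,v)$ the set of
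prefixes of melanges of $u$ and $v$.\medskip

{\bf Definition.} A set $C\subset{\bf SW}(X)$ is {\em convex} when
$u,v\in C$ implies $co(u,v)\subset C$.\medskip

The empty set is vacuously convex but is not a basement, so it has to
be excluded (this is tacit in \cite{DK}). Here is the main
theorem.\medskip

{\bf Theorem 2.} {\em For a non-empty set $C\subset{\bf SW}(X)$ the
following are equivalent:

1) $C$ is convex;

2) $C$ contains the empty word, and $ux\in C$ whenever $u\in C$ and
$x\in f_C(X\setminus u)$;

3) $C=Bas(f)$ for a Plott function $f$.

\noindent The function in 3) is unique, namely $f=f_C$. The map $Bas$
is an isomorphism of ${\bf PF}(X)$ onto the lattice of non-empty
convex sets. It takes meets to intersections, and joins to convex
hulls of unions.}\medskip

{\bf Proof}. $1)\Rightarrow 2)$. The empty word lies in every set
$co(u,u)$. If $u\in C$ and $x\in f_C(X\setminus u)$, then $x$ is the
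first letter missing from $u$ in some word $v\in C$. So $ux$ is a
prefix of $[uv]$, and $ux\in co(u,v)\subset C$.

$2)\Rightarrow 3)$. By Lemma 1 it suffices to show that every $w\in
Bas(f_C)$ lies in $C$. We use induction on the length, the empty word
being in $C$. Let $w=ux$. The prefix $u$ is in $Bas(f_C)$, hence in
$C$. Moreover $\{x\}=l_w(X\setminus u)\subset f_C(X\setminus u)$. Thus
$ux\in C$.

$3)\Rightarrow 1)$. Let $u,v\in Bas(f)$, let $s$ be a shuffle of them,
and let $w$ be a prefix of $[s]$. The first letter of $s$ lying in $A$
is the first letter of $u$ or of $v$ lying in $A$. Hence
$$
l_w(A)\subset l_s(A)\subset l_u(A)\cup l_v(A)\subset f(A),
$$
that is, $w\in Bas(f)$.

By Theorem 1, the function in 3) equals $f_C$. So the monotone maps
$f\mapsto Bas(f)$ and $C\mapsto f_C$ are mutually inverse. The
non-empty convex sets all contain the empty word, so they are closed
under intersection, and ${\bf SW}(X)$ is one of them. They therefore
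form a lattice with the stated operations, and an isomorphism of
posets preserves meets and joins. $\blacksquare$\medskip

{\bf Example $1'$.} For $C=\{abc,cba\}$ the basement of $f_C$ has two
more words of length three. Each comes from a single concatenation
with a prefix: $acb=[a\cdot cba]$ and $cab=[c\cdot abc]$.\medskip

{\bf Remarks}. 1. In $1)\Rightarrow 2)$ the only melange used is
$[uv]$. Thus the non-empty convex sets are exactly the prefix-closed
submonoids of ${\bf SW}(X)$ under the product $(u,v)\mapsto[uv]$.

2. The join in ${\bf PF}(X)$ is the pointwise union. Indeed, by
Theorem 1 we have $f\cup g=f_C$ for $C=Bas(f)\cup Bas(g)$, and this is
a Plott function by Lemma 1.

\section{Melanges and direct images}

We now obtain Proposition 4 and Theorem 2 of \cite{DK} by checking
condition 2). Two evident facts are used. The prefixes of $[w]$ are
the simplifications of the prefixes of $w$. If $x$ is the first letter
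of $q$ missing from $p$, then $[p]x$ is a prefix of $[pq]$.\medskip

{\bf Corollary 1.} {\em Let $w_1,\ldots,w_n$ be simple words, $n\ge
1$, and let $g=l_{w_1}\vee\ldots\vee l_{w_n}$. Then $Bas(g)$ is the
set $M$ of prefixes of melanges of $w_1,\ldots,w_n$. In particular,
$co(u,v)=Bas(l_u\vee l_v)$.}\medskip

{\bf Proof}. The argument for $3)\Rightarrow 1)$ applies to $n$ words
and gives $f_M\le g$. Since every $w_i$ is in $M$, we have $f_M=g$.

The empty word is in $M$. Let $u\in M$, so that $u=[p]$ for a prefix
$p$ of a shuffle, and let $x\in l_{w_i}(X\setminus u)$. Denote by $q$
the final part of $w_i$ not yet used in $p$. The used part has all its
letters in $p$, so $x$ is the first letter of $q$ missing from $p$.
The word $pq$ is again a prefix of a shuffle, and $ux$ is a prefix of
$[pq]$. Hence $ux\in M$, and Theorem 2 gives $M=Bas(f_M)$.
$\blacksquare$\medskip

Let $\phi:X\to Y$ be a map of finite sets. Applying it letter by
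letter to a word $w$ gives a word $\phi(w)$ over $Y$. The {\em direct
images} of a word and of a choice function are
$$
\phi_\sharp(w)=[\phi(w)],\qquad
\phi_*(f)(B)=\phi(f(\phi^{-1}(B)))\quad\text{for } B\subset Y.
$$

{\bf Corollary 2.} {\em If $f$ is a Plott function, then so is
$\phi_*(f)$, and}
$$
Bas(\phi_*(f))=\phi_\sharp(Bas(f)).
$$

{\bf Proof}. Put $C=Bas(f)$ and $D=\phi_\sharp(C)$. The definitions
give $l_{\phi_\sharp(w)}=\phi_*(l_w)$. Hence
$f_D=\phi_*(f_C)=\phi_*(f)$ by Theorem 1, and this is a Plott function
by Lemma 1.

Like $C$, the set $D$ contains the empty word and is closed under
prefixes. Let $u,v\in C$, and let $y$ be the first letter of
$\phi_\sharp(v)$ missing from $\phi_\sharp(u)$. Then $\phi_\sharp(u)y$
is a prefix of $[\phi(u)\phi(v)]=\phi_\sharp([uv])$, which lies in $D$
because $[uv]\in C$. So $D$ satisfies 2), and $D=Bas(f_D)$.
$\blacksquare$

\end{document}
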